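\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\s}{\mathfrak s}
\newcommand{\jj}{\mathfrak j}
\newcommand{\kk}{\mathfrak k}
\renewcommand{\o}{\mathfrak o}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\YY}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\v}{\operatorname{v}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Generic multiplicities and test vectors for local Rankin--Selberg integrals}
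\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the local functionals attached to an integral of Rankin--Selberg type on a reductive $p$-adic group. For generic $s$ and arbitrary irreducible representations, their number equals the number of semistable orbits in a slice of the wavefront set, weighted by Harish-Chandra's coefficients, provided that these orbits are stable and free. Each orbit supplies an explicit space of test vectors. As one application, we determine the generic multiplicity for every pair of irreducible representations of $\GL_n\supset\GL_m$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite extension $F$ of $\mathbb Q_p$, with residue field of size $q$, and a character $\psi$ of $F$ whose conductor is the ring of integers $\o$. The local theory of $\GL_n\times\GL_m$ in \cite{JPSS} rests on a uniqueness statement: for generic $s$, the zeta integral spans the space of all forms with its equivariance property. Booker, Krishnamurthy and Lee \cite{BKL} exhibited, for $m<n$ and any ramification, a vector on which this form is non-zero.

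The same two questions arise for every integral of Rankin--Selberg type. How many local functionals are there, and which vectors detect them? They are usually studied one integral at a time. We answer both for a general class of integrals, on any reductive group and for all irreducible representations, under a stability condition that can be checked by linear algebra.

Let $G$ be a connected reductive $F$-group. We identify groups with their $F$-points and use Gothic letters for Lie algebras. An integral is specified by the following data, all defined over $F$.
\begin{itemize}
\item \emph{A Fourier coefficient.} Take a cocharacter $\phi$ of $G$, with grading $\g=\bigoplus\g_i$, a form $f\in\g^*$ vanishing on $\g_i$ for $i\ne2$, and a subspace $\g_{\ge2}\subseteq\uu\subseteq\g_{\ge1}$. We require that $f([\uu,\uu])=0$ and that $Y\mapsto\ad^*(Y)f$ be injective on $\uu$. Put $U=\exp\uu$ and $\psi_f(u)=\psi(f(\log u))$. The case $\phi=1$, $f=0$, $U=1$ is allowed.
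\item \emph{An Eisenstein series.} Take a connected reductive subgroup $M\subseteq G$ that centralizes $\phi$, fixes $f$ and normalizes $U$. Take a parabolic subgroup $Q=LN$ of $M$, possibly $M$ itself, and an algebraic character $\nu$ of $Q$. We require $\nu$ to be dominant: some algebraic representation $E$ of $M$ is generated by a vector $\epsilon\ne0$ with $g\epsilon=\nu(g)\epsilon$ for $g\in Q$.
\end{itemize}
Let $\pi$ and $\sigma$ be irreducible admissible representations of $G$ and $L$. The group $H=QU$ embeds in $G\times L$ by means of its projection to $L$, and so acts on $\Pi=\pi\otimes\sigma$. Let $Z$ be the intersection of $M$ with the center of $G$. We assume that $\nu$ and $\Pi$ are trivial on $Z\subseteq H$. Regarding $\psi_f$ and $\nu$ as characters of $H$, we wish to determine
\[
\HH(s)=\Hom_H\bigl(\Pi,\psi_f|\nu|^{-s}\bigr).
\]
By Frobenius reciprocity, this is the local counterpart of integrating a Fourier coefficient of an automorphic form on $G$ against an Eisenstein series on $M$.

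To describe the answer, let $c_O(\pi)$ be the coefficient of the nilpotent orbit $O\subset\g^*$ in the local character expansion of $\pi$ (see \eqref{HC}). The \emph{wavefront set} $\NN_\pi$ is the closure of the union of those $O$ with $c_O(\pi)\ne0$. Choose a complement $\s$ to $\ad^*(\uu)f$ in $\uu^\perp$ that is stable under $M$ and $\phi$. Put $S=f+\s$ and
\[
\ZZ=\bigl\{\xi\in S\cap\NN_\pi:\ \xi|_{\mathfrak n}=0,\ -\xi|_{\mathfrak l}\in\NN_\sigma\bigr\}.
\]
The group $Q$ acts on $\ZZ$. For $\xi\in\ZZ$, let $O(\xi)$ be the $(G\times L)$-orbit of $(\xi,-\xi|_{\mathfrak l})$, and put $c(\xi)=c_{O(\xi)}(\Pi)$. This is the product of a coefficient of $\pi$ and one of $\sigma$.

Given $\xi\in S$, consider the $F$-cocharacters $\lambda$ of $M$ for which $\lambda(z)\xi$ converges as $z\to0$. We call $\xi$ \emph{semistable} if none of them satisfies $\lambda(z)\epsilon\to0$. We call it \emph{stable} if $\lambda(z)\epsilon$ converges only for those with image in $Z$.

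\begin{theorem}\label{main}
Assume that every semistable point of $\ZZ$ is stable and has stabilizer $Z$ in $Q$. Then the following hold for all $q^{-s}$ outside a countable set.
\begin{enumerate}
\item If $\ZZ$ contains infinitely many semistable $Q$-orbits, then $\dim\HH(s)=\infty$.
\item Otherwise, let $\xi_1,\ldots,\xi_r$ represent the semistable orbits. Then
\[
\dim\HH(s)=\sum_{i=1}^rc(\xi_i).
\]
Each $c(\xi_i)$ is a positive integer, and $\dim O(\xi_i)=2\dim(H/Z)$.
\item In case \textup{(2)}, each $\xi_i$ gives a character of a compact open subgroup of $G\times L$, described in \S\ref{tv}, whose eigenspace $T_i\subseteq\Pi$ has dimension $c(\xi_i)$. Restriction is an isomorphism $\HH(s)\to\bigoplus_iT_i^*$. Its inverse is rational in $q^{-s}$, and is given by the integral of matrix coefficients \eqref{Psi}, suitably normalized.
\end{enumerate}
\end{theorem}

Thus the generic multiplicity depends only on the leading terms of the characters of $\pi$ and $\sigma$. The last equality in (2) is Ginzburg's \emph{dimension equation}, which has served as a guide in the search for Eulerian integrals \cite{FG}. When the sum is $1$, any two rational families of functionals are proportional, which is the input needed for a local functional equation. In that case $T_1$ is a line of test vectors in the sense of Gross and Prasad \cite{GP}.

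The hypothesis holds for all $\pi$ and $\sigma$ in the integrals of Jacquet--Piatetski-Shapiro--Shalika, Flicker and Jacquet--Shalika (on $\GL_{2m}$), and in their analogues with any number of factors; see Lemma~\ref{cyclic}. We record two consequences in which it does not appear. The first says that, for a Borel Eisenstein series satisfying the dimension equation, uniqueness for one generic representation implies uniqueness for all representations.

\begin{corollary}\label{borel}
Let $G$ be split and adjoint, let $M$ be split, and let $Q$ be a Borel subgroup of $M$. Suppose that $\dim H$ is the number of positive roots of $G$. For each dominant $\nu$ outside a finite union of hyperplanes there is an integer $r\ge0$, independent of $\pi$ and $\sigma$, such that for $q^{-s}$ outside a countable set,
\[
\dim\HH(s)=\begin{cases}r&\text{if $\pi$ is generic},\\0&\text{otherwise.}\end{cases}
\]
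\end{corollary}

The second concerns the subgroup $\GL_m=\{\diag(g,I_{n-m})\}$ of $\GL_n$, with no unipotent integration. The wavefront set of an irreducible representation of a general linear group is the closure of a single orbit, whose coefficient is $1$ (\cite[II.2]{MW}, with \cite{Va} for $p=2$). We call the Jordan type of this orbit the \emph{partition} of the representation.

\begin{corollary}\label{corner}
Let $\pi$ and $\tau$ be irreducible admissible representations of $\GL_n(F)$ and $\GL_m(F)$, with $n>m\ge1$. For $q^{-s}$ outside a countable set, $\Hom_{\GL_m}(\pi\otimes\tau,|\det|^{-s})$ has dimension
\[
\begin{cases}
0&\text{if either partition has more than $n-m$ parts},\\
1&\text{if each partition consists of exactly $n-m$ equal parts},\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{corollary}

The proof uses vectors localized on compact open subsets of $\g^*$, at a large scale. We treat $X=q^{-s}$ as an indeterminate and measure a functional by the $X$-adic absolute value. A vector localized near a point that is not semistable can be translated so as to increase this absolute value. A maximum principle then shows that the functional is determined near the semistable points, and the character expansion counts the vectors there. For the opposite inequality we show that, at a stable point, the integral of matrix coefficients defines a Laurent series in $X$, which is constant on the test vectors.

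The closest precedent is the theorem of Rodier \cite{Ro} and M\oe glin--Waldspurger \cite{MW}, which treats unipotent $H$. The localized vectors come from their work and that of Howe \cite{Ho}. Stability entered the study of periods through the orbit method of Nelson and Venkatesh \cite{NV}; see \cite{HN} for $p$-adic test vectors of this kind. The shape of our formula is that of the principle that quantization commutes with reduction \cite{GS}.

For real groups, Aizenbud and Gourevitch \cite{AG} deduce finiteness of multiplicities from a condition on nilpotent orbits, and they ask for non-archimedean analogues. Waldspurger's formula \cite{Wa} and its conjectural extension \cite{Wan} express multiplicities for spherical pairs through regular germs at semisimple points. In Corollary~\ref{corner}, the case $m=n-1$ is classical, and there the bound $\le1$ holds for every $s$ \cite{AGRS}. The case of equal parts contains the pairs of Speh representations for which integrals were constructed in \cite{AKY}, following \cite{LM2}.

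The theorem has three limitations. It says nothing at the exceptional values of $s$. Our test vectors produce a non-zero constant rather than the $L$-factor. Finally, we do not treat integrals containing a theta function, or those with strictly semistable points.

\section{Preliminaries}
Let $\varpi$ be a uniformizer and $\v$ the valuation of $F$. A lattice is a compact open $\o$-submodule of an $F$-vector space, and $\Lambda^\vee$ denotes the dual lattice of $\Lambda$. For $k\ge0$ put
\[
t=t_k=\varpi^{-2k},\qquad\phi_k=\phi(\varpi^k),\qquad\rho(\xi)=\varpi^2\phi_1\xi\quad(\xi\in\g^*).
\]

\subsection{The slice}\label{slice}
The action $\xi\mapsto z^2\phi(z)\xi$ of $\mathbb G_m$ fixes $f$, commutes with $M$, and has positive weights on $\uu^\perp$. Let $\mathbb G_m$ act on $U$ by conjugation through $\phi$. The action map
\[
U\times S\longrightarrow f+\uu^\perp
\]
is then an equivariant polynomial map between affine spaces with positive weights, and its differential at $(1,f)$ is invertible. It is therefore triangular with respect to the weights, and is an isomorphism (cf.\ \cite[Lemma~2.1]{GG}). Write $\pr:f+\uu^\perp\to S$ for the resulting projection. It commutes with $M$ and $\rho$.

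Fix a maximal split torus $A$ of $M$, and the special maximal compact subgroup $K$ attached to a special point of its apartment. Then $M=KP$ for every parabolic subgroup $P$. Any cocharacter of $M$ is conjugate to a cocharacter $\lambda$ of $A$. The parabolic subgroup attached to $\lambda$ preserves, in any representation, the sum of the non-negative weight spaces and the sum of the positive ones. Hence in the definitions of stable and semistable it suffices to use the cocharacters $\kappa\lambda\kappa^{-1}$ with $\kappa\in K$ and $\lambda\in X_*(A)$. Since $K$ is compact, and only the signs of $\lambda$ on finitely many weights matter, the stable points form an open subset of $S$.

Decompose $\s=\bigoplus\s_i$ into weight spaces for $A\times\mathbb G_m$, with weights $(\alpha_i,j_i)$. Choose sup-norms on the $\s_i$ and a $K$-invariant norm on $E$, and put
\[
\Bigl\|f+\sum_i\xi_i\Bigr\|=\max_i|\xi_i|^{1/j_i},\qquad B=\{\xi\in S:\|\xi\|\le1\}.
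\]
Then $\|\rho\xi\|=q^{-1}\|\xi\|$.

\begin{lemma}\label{unstable}
There is a compact open neighborhood $\Xi$ of $f$ in $S$ with the following property. If $\xi\in\Xi$ is not semistable, then some $g\in Q$ satisfies $g\xi\in\Xi$ and $|\nu(g)|<1$.
\end{lemma}
\begin{proof}
The group $K$ consists of the $\o$-points of a smooth affine model of $M$ containing the split $\o$-torus with generic fiber $A$ \cite[\S\S3.4--3.5]{Ti}. Every representation of $M$ contains a lattice stable under this model \cite{Se}. So there is a $K$-stable lattice $\s_0\subset\s$ that is the sum of its intersections with the weight spaces of $A$. Put $\Xi=f+\s_0$.

Suppose $\kappa\lambda\kappa^{-1}$ shows that $\xi\in\Xi$ is not semistable. The elements $g_j=\kappa\lambda(\varpi^j)\kappa^{-1}$, $j\ge0$, satisfy $g_j\xi\in\Xi$ and $g_j\epsilon\to0$. For large $j$, any $g\in Q\cap Kg_j$ will do.
\end{proof}

\subsection{Localized vectors}
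For $\varphi\in C_c^\infty(\g)$ put $\hat\varphi(\xi)=\int_\g\varphi(Y)\psi(\xi(Y))\,dY$. Give each nilpotent orbit $O$ the measure $\mu_O$ that is self-dual on $T_\xi O=\g/\g_\xi$ for the pairing $\psi(\xi([Y,Y']))$. Then $\mu_O(t\Omega)=|t|^{\frac12\dim O}\mu_O(\Omega)$. Harish-Chandra's theorem \cite[Theorem~16.2]{HC} states that
\begin{equation}\label{HC}
\tr\int_\g\varphi(Y)\pi(\exp Y)\,dY=\sum_Oc_O(\pi)\int_O\hat\varphi\,d\mu_O
\end{equation}
for all $\varphi$ supported in some neighborhood of $0$. Call an orbit in $\NN_\pi$ \emph{maximal} if it is not in the closure of another. Maximal orbits are open in $\NN_\pi$ and have non-zero coefficients.

Let $\kk\subset\g$ be a small lattice with $[\kk,\kk]\subseteq p^2\kk$. The term of degree $n$ in the Campbell--Hausdorff series has $p$-adic valuation at least $-(n-1)/(p-1)$ \cite[Ch.~II, \S8]{Bo}. So $\exp\kk$ is a group, $\exp$ carries Haar measure to Haar measure, and
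\begin{equation}\label{BCH}
\log(\exp Y\exp Y')-Y-Y'\in p^{-2}[\kk,\kk]\qquad(Y,Y'\in\kk).
\end{equation}
If $\eta\in\g^*$ and $\eta([\kk,\kk])\subseteq p^2\o$, it follows that $\psi\circ\eta\circ\log$ is a character of $\exp\kk$. By \eqref{HC}, its eigenspace in $\pi$ has dimension
\begin{equation}\label{dim}
\sum_Oc_O(\pi)\,\mu_O(\eta+\kk^\vee).
\end{equation}

Let $V$ be the space of $\pi$, and let $\pi_k(g)=\pi(\phi_k^{-1}g\phi_k)$, a representation isomorphic to $\pi$. For a compact open set $\Omega\subset\g^*$ and large $k$, define
\[
e_k(\Omega)=\int_\g\varphi(Y)\pi_k(\exp Y)\,dY,\quad\text{where }\hat\varphi=1_{t\Omega},
\qquad V_k(\Omega)=e_k(\Omega)V.
\]
\emph{From now on, every assertion involving $k$ is made for all sufficiently large $k$.} The threshold may depend on the representations and on the finitely many sets and groups in the assertion. It is uniform for group elements in a compact set.

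\begin{lemma}\label{calc}
The $e_k(\Omega)$ are idempotents of finite rank, additive on disjoint unions, and
\[
e_k(\Omega)e_k(\Omega')=e_k(\Omega\cap\Omega'),\quad
\pi_k(g)e_k(\Omega)\pi_k(g)^{-1}=e_k(g\Omega),\quad
e_{k+1}(\rho\Omega)=e_k(\Omega).
\]
If $\Omega\cap\NN_\pi=\emptyset$ then $e_k(\Omega)=0$.
\end{lemma}
\begin{proof}
Write the sets as unions of cosets of one lattice $\Lambda$. For large $k$, the discussion above applies to $\kk=t^{-1}\Lambda^\vee$ and $\eta=t\xi$. Thus $e_k(\xi+\Lambda)$ is the projector onto the eigenspace of $\pi_k(\exp\kk)$ with character $\psi(t\xi(\log\cdot))$. Distinct cosets give distinct characters, which proves the first assertions and the product formula. The next two identities are changes of variable; for the second, note that $t_{k+1}\rho\Omega=t_k\phi_1\Omega$. The last claim follows from \eqref{dim}.
\end{proof}

All of this applies equally to the representation $\Pi$ of $G\times L$, with $(\phi,1)$ and $(f,0)$ in place of $\phi$ and $f$. In that case we write $\Pi_k(h)$ for the operators and $\mathcal V_k(\Omega)$ for the subspaces, and put $\NN=\NN_\pi\times\NN_\sigma$.

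Define a character of $H$ by $\theta_k(h)=\psi_f(\phi_k^{-1}h\phi_k)$. Then $\theta_k(\exp Y)=\psi(tf(Y))$ for $Y$ in a neighborhood of $0$ in $\h$ that is independent of $k$. For a compact subgroup $J\subset H$, let $P_{J,k}$ be the projector onto the $\theta_k$-eigenspace of $\Pi_k(J)$. When $J\subset U$ we use the same notation for $\pi_k$.

\begin{lemma}\label{level}
\begin{enumerate}
\item Let $J$ be a compact open subgroup of $U$, and let $\Omega$ be disjoint from $f+\uu^\perp$. Then $P_{J,k}V_k(\Omega)=0$. Likewise $P_{J,k}\mathcal V_k(\Omega)=0$ if $J$ is compact open in $H$ and $\Omega$ is disjoint from $\NN\cap(f+\h^\perp)$.
\item Let $f\in\Omega$ and $v\in V$. For large $k$, the class of $v$ in the twisted Jacquet module $W=V_{U,\psi_f}$ lies in the image of $V_k(\Omega)$. The same holds for $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\Omega=\xi+\Lambda$. As $\xi-f\notin\Lambda+\uu^\perp$, some $Y\in t^{-1}\Lambda^\vee\cap\uu$ has $\psi(t\xi(Y))\ne\psi(tf(Y))$. For large $k$ we have $\exp Y\in J$, and this element acts on $V_k(\Omega)$ by a scalar other than $\theta_k(\exp Y)$. For $H$, first discard the cosets that miss $\NN$, and then argue in the same way.

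(2) Choose a graded lattice $\Lambda$ with $f+\Lambda\subseteq\Omega$. Each element of $\exp(t^{-1}\Lambda^\vee)$ is a product, in decreasing order of $i$, of elements $\exp Y_i$ with $Y_i\in t^{-1}\Lambda^\vee\cap\g_i$. We have $\pi_k(\exp Y_i)=\pi(\exp\varpi^{-ik}Y_i)$, with $\varpi^{-ik}Y_i\in\varpi^{(2-i)k}\Lambda^\vee$. So for large $k$ the factors with $i\le1$ fix $v$, and they have $f(Y_i)=0$. The others lie in $U$ and act on $W$ through $\psi(tf(Y_i))$. Hence $v$ and $e_k(f+\Lambda)v$ have the same class.
\end{proof}

\subsection{The twisted Jacquet module}
For a compact open set $C\subset S$, choose a compact open $\Omega\subset\g^*$ with $\pr(\Omega\cap(f+\uu^\perp))=C$. Let $W_k(C)$ be the image of $V_k(\Omega)$ in $W$. If $\Omega'$ is a second choice, then $\Omega$ is covered by finitely many sets $u\Omega'$, $u\in U$, together with a compact open set that misses $f+\uu^\perp$. So the two choices give the same subspace for large $k$. By Lemma~\ref{calc},
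\begin{equation}\label{W}
W_k(C\cup C')=W_k(C)+W_k(C'),\quad gW_k(C)=W_k(gC),\quad W_{k+1}(\rho C)=W_k(C)
\end{equation}
for $g\in M$. In particular the $W_k(B)$ increase with $k$, and by Lemma~\ref{level}(2) they exhaust $W$.

A tilde denotes the same constructions for the contragredient $\tilde\pi$ and the character $\psi^{-1}$. The operator $\tilde e_k(\Omega)$ is the transpose of $e_k(\Omega)$. Hence $V_k(\Omega)$ and $\tilde V_k(\Omega)$ are dual to each other, while $\langle V_k(\Omega),\tilde V_k(\Omega')\rangle=0$ if $\Omega\cap\Omega'=\emptyset$.

For a compact open subgroup $U_0\subset U$, put
\[
I_k(U_0;v,\tilde v)=\int_{\phi_k^{-1}U_0\phi_k}\langle\pi(u)v,\tilde v\rangle\psi_f(u)^{-1}\,du.
\]
In the Whittaker case, the stabilization of these integrals is due to Lapid and Mao \cite{LM1}. We need a uniform version for general $U$.

\begin{lemma}\label{pairing}
For $v\in V$ and $\tilde v\in\tilde V$, the sequence $I_k(U_0;v,\tilde v)$ is eventually constant, with a value $(v,\tilde v)$ independent of $U_0$. This defines a pairing on $W\times\tilde W$, which each $g\in M$ multiplies by a positive scalar. Moreover:
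\begin{enumerate}
\item given a compact open $\Omega$, there is $U_0$ such that $(v,\tilde v)=I_k(U_0;v,\tilde v)$ for all large $k$ and all $v\in V_k(\Omega)$, $\tilde v\in\tilde V_k(\Omega)$;
\item if $C\cap C'=\emptyset$, then $(W_k(C),\tilde W_k(C'))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f\in\Omega$. Choose $U_0$ with $\phi_1U_0\phi_1^{-1}\subseteq U_0$, and $c\ge0$, both so large that $\Omega\cap(f+\uu^\perp)$ lies in $\Sigma=U_0\rho^{-c}B$. Let $U_1\supseteq U_0$ be another compact open subgroup. Put $\Sigma'=\Sigma+\Lambda$, where $\Lambda$ is a $U_1$-stable lattice so small that
\[
\Sigma'\cap(f+\uu^\perp)=\Sigma,\qquad u\Sigma'\cap\Sigma'=\emptyset\quad(u\in U_1\setminus U_0).
\]
Let $V_k^\circ=P_{U_0,k}V_k(\Sigma')$, a subspace of $V_k(\Sigma')$. By Lemma~\ref{level}(1), it contains $P_{U_0,k}V_k(\Omega')$ whenever $\Omega'\cap(f+\uu^\perp)\subseteq\Sigma$. In particular it does not depend on $\Lambda$. By the choice of $\Sigma'$,
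\begin{equation}\label{step}
I_k(U_1;\cdot,\cdot)=I_k(U_0;\cdot,\cdot)\quad\text{on }V_k^\circ\times\tilde V_k^\circ.
\end{equation}
Since $\rho\Sigma\subseteq\Sigma$, we also have
\[
P_{U_0,k+1}V_k^\circ\subseteq P_{U_0,k+1}V_{k+1}(\rho\Sigma')\subseteq V_{k+1}^\circ.
\]

For $k'\ge k$, the value of $I_{k'}(U_1;v,\tilde v)$ does not change when we apply $P_{U_0,k}$ to $v$ and its transpose to $\tilde v$. Take $U_1=\phi_1^{-1}U_0\phi_1$ in \eqref{step} and use induction on $k'$. This gives $I_{k'}(U_0;\cdot,\cdot)=I_k(U_0;\cdot,\cdot)$ on $V_k(\Omega)\times\tilde V_k(\Omega)$ for all $k'\ge k$. By \eqref{step} at level $k'$, every $U_1\supseteq U_0$ gives the same limit. So does every compact open subgroup, after a shift of $k'$.

A vector with zero class in $W$ or $\tilde W$ contributes $0$ for large $k'$. Lemma~\ref{level}(2) therefore gives the limit for all $v$ and $\tilde v$, and we have proved (1). The behavior under $M$ follows from the independence of $U_0$.

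For (2), represent $C$ and $C'$ by $\Omega$ and $\Omega'$, and take $U_0$ from (1) for $\Omega\cup\Omega'$. We can shrink both sets, without changing their intersections with $f+\uu^\perp$, until $U_0\Omega\cap\Omega'=\emptyset$. The integrand of $I_k$ then vanishes.
\end{proof}

\section{The main calculation}
We assume the hypothesis of Theorem~\ref{main} throughout this section. A bar denotes an image modulo $Z$, and $d=\dim\bar H$. Put
\[
\YY=\NN\cap(f+\h^\perp)\subset\g^*\oplus\mathfrak l^*.
\]
By \S\ref{slice}, the map $(u,\xi)\mapsto(u\xi,-\xi|_{\mathfrak l})$ identifies $U\times\ZZ$ with $\YY$. So the $H$-orbits in $\YY$ correspond to the $Q$-orbits in $\ZZ$, with the same stabilizers. We transfer the terms stable and semistable accordingly.

\subsection{The test vectors}\label{tv}
Let $x\in\YY$ be semistable, with $(G\times L)$-orbit $O$. The stabilizer of $x$ in $\h$ is $\mathfrak z$, so the restriction map $O\to\bar\h^*$ is a submersion at $x$. Near $x$, the set $O\cap\YY$ is therefore a manifold of dimension $\dim O-d$. It contains the $d$-dimensional orbit $Hx$, so $\dim O\ge2d$.

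\begin{lemma}\label{dichotomy}
Suppose that only finitely many semistable $H$-orbits lie on maximal orbits of $\NN$. Then every semistable point lies on a maximal orbit of dimension $2d$.
\end{lemma}
\begin{proof}
Let $x$ and $O$ be as above, and let $O'$ be a maximal orbit whose closure contains $O$. The map $(g,y)\mapsto(gy-f)|_\h$ from $(G\times L)\times\mathfrak z^\perp$ to $\bar\h^*$ is submersive in $g$ at $(1,x)$. By the implicit function theorem, $O'\cap\YY$ has points arbitrarily close to $x$, and these are stable. Thus a manifold of dimension $\dim O'-d$ is covered by finitely many $H$-orbits. Hence $\dim O'\le2d\le\dim O$, and $O=O'$.
\end{proof}

Now let $x$ be a semistable point on a maximal orbit $O$. Fix a compact open subgroup $H_0\subset H$. Let $\Lambda$ be a small $H_0$-stable lattice that is the sum of a lattice in $\g^*$ and one in $\mathfrak l^*$. Put
\[
\Omega=x+\Lambda,\qquad J=\{h\in H_0:hx\in\Omega\},\qquad T=P_{J,k}\mathcal V_k(\Omega).
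\]
The group $J$ is the stabilizer of $\Omega$ in $H_0$. Explicitly, $T$ consists of the $y\in\Pi$ such that
\[
\Pi_k(h)y=\theta_k(h)y\quad(h\in J),\qquad
\Pi_k(\exp Y)y=\psi(tx(Y))y\quad(Y\in t^{-1}\Lambda^\vee).
\]
It is thus an eigenspace of the compact open subgroup $\phi_k^{-1}J\exp(t^{-1}\Lambda^\vee)\phi_k$.

\begin{lemma}\label{count}
If $\Lambda$ is small enough and $k$ is large, then $T\ne0$. If moreover $\dim O=2d$, then $\dim T=c_O(\Pi)$.
\end{lemma}
\begin{proof}
Take $\Lambda$ so small that $\Omega\cap\NN\subseteq O$ and every point of $\Omega\cap\YY$ is stable. If $\dim O=2d$, we may also assume that $\Omega\cap\YY\subseteq H_0x$, so that $\Omega\cap\YY=Jx$.

We first count eigenvectors for a smaller group. Choose a $J$-stable lattice $\jj\subset\h$, small enough for \eqref{HC}, such that $J'=\exp\jj$ lies in $J$ and
\[
[\jj,\jj]\subseteq p^2\jj,\qquad[\jj,\Lambda^\vee]\subseteq p^2\Lambda^\vee,\qquad x([\jj,\Lambda^\vee])\subseteq p^2\o.
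\]
Put $\mathfrak a=t^{-1}\Lambda^\vee$ and $\kk=\jj+\mathfrak a$. Since $x([\jj,\jj])=f([\jj,\jj])=0$, for large $k$ we have
\[
[\kk,\kk]\subseteq p^2\kk,\qquad[\kk,\mathfrak a]\subseteq p^2\mathfrak a,\qquad tx([\kk,\kk])\subseteq p^2\o.
\]
So $\exp\kk=J'\exp\mathfrak a$, and by \eqref{BCH} the function $\psi(tx(\log\cdot))$ is a character of this group. Its eigenspace for $\Pi_k$ is $T'=P_{J',k}\mathcal V_k(\Omega)$. By \eqref{dim},
\[
\dim T'=c_O(\Pi)\,|t|^{\frac12\dim O}\,\mu_O\bigl\{y\in\Omega:(y-f)|_\h\in t^{-1}\jj^\vee\bigr\}.
\]
Give $\bar\h$ and $\bar\h^*$ dual measures. The restriction map from the compact set $\Omega\cap O$ to $\bar\h^*$ is submersive along the fiber over $f|_\h$. So the push-forward of $\mu_O$ has a constant density $\omega>0$ near that point. For large $k$ we obtain
\[
\dim T'=c_O(\Pi)\,|t|^{\frac12\dim O-d}\,\omega/\vol(\bar J').
\]

The finite group $\bar J/\bar J'$ acts freely on $J'\backslash(\Omega\cap\YY)$. So there is a $J'$-stable compact open set $\Omega'\subseteq\Omega$ whose translates under $\bar J/\bar J'$ are disjoint and cover $\Omega\cap\YY$. By Lemma~\ref{level}(1), the rest of $\Omega$ contributes nothing to $T'$. Hence $T'$ is a direct sum of subspaces permuted simply transitively by $\bar J/\bar J'$, acting through $\theta_k^{-1}\Pi_k$. Taking invariants gives
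\[
\dim T=c_O(\Pi)\,|t|^{\frac12\dim O-d}\,\omega/\vol(\bar J)\ne0.
\]

If $\dim O=2d$, then $\bar\h$ is Lagrangian in $T_xO$, with quotient $\bar\h^*$. The self-dual measure on $T_xO$ is the product of the dual measures on these two spaces. So the measure induced on the fiber $Jx$ is the Haar measure of $\bar J$, and $\omega=\vol(\bar J)$.
\end{proof}

\subsection{The upper bound}
Let $\mathbb K=\C((X))$, with an absolute value that is trivial on $\C$ and has $|X|<1$. Let $\HH$ be the $\mathbb K$-vector space of $\C$-linear maps $\ell:\Pi\to\mathbb K$ such that
\begin{equation}\label{equiv}
\ell(\Pi(h)y)=\psi_f(h)X^{-\v(\nu(h))}\ell(y)\qquad(h\in H).
\end{equation}

\begin{lemma}\label{upper}
In case \textup{(2)} of Theorem~\ref{main}, $\dim_{\mathbb K}\HH\le\sum_ic(\xi_i)$.
\end{lemma}
\begin{proof}
Let $x_i\in\YY$ correspond to $\xi_i$, and attach $\Omega_i$, $J_i$, $T_i$ to it as above. By Lemmas~\ref{dichotomy} and~\ref{count}, $\dim T_i=c(\xi_i)$.

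Let $\Xi$ be as in Lemma~\ref{unstable}. The subset of $f+\h^\perp$ on which $\pr$ of the first coordinate lies in $\Xi$ is open. So we can choose a compact open set $\Omega_0\subset\g^*\oplus\mathfrak l^*$ containing $f$ such that
\[
\{1\}\times(\Xi\cap\ZZ)\subseteq\Omega_0\cap\YY\subseteq U\times(\Xi\cap\ZZ).
\]
A semistable point of $\Omega_0\cap\YY$ lies in $h\Omega_i$ for some $h\in H$ and $i\ge1$. By Lemma~\ref{unstable}, any other point lies in $h^{-1}\Omega_0$ for some $h\in H$ with $\v(\nu(h))\ge1$. Fix a finite cover of $\Omega_0\cap\YY$ by sets of these two types.

For $\ell\in\HH$ and compact open $\Omega$, let $\beta(\Omega)$ be the maximum of $|\ell|$ on $\mathcal V_k(\Omega)$. It exists because this space is finite dimensional over $\C$. For large $k$, with a threshold independent of $\ell$, Lemmas~\ref{calc} and~\ref{level}(1) give
\begin{gather*}
\beta(\Omega\cup\Omega')=\max(\beta(\Omega),\beta(\Omega')),\qquad
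\beta(h^{-1}\Omega)=|X|^{\v(\nu(h))}\beta(\Omega),\\
\beta(\Omega)=0\quad\text{if }\Omega\cap\YY=\emptyset.
\end{gather*}
Suppose that $\ell$ vanishes on every $T_i$. Since $\ell=\ell\circ P_{J_i,k}$, we have $\beta(\Omega_i)=0$ for $i\ge1$. Our cover then gives
\[
\beta(\Omega_0)\le|X|\,\beta(\Omega_0),
\]
so $\ell$ vanishes on $\mathcal V_k(\Omega_0)$.

By Lemma~\ref{level}(2), finitely many linearly independent elements of $\HH$ remain independent on $\mathcal V_k(\Omega_0)$ for large $k$. They therefore remain independent on $\sum_iT_i$.
\end{proof}

\subsection{Support of matrix coefficients}
\begin{lemma}\label{escape}
Let $\xi\in S$ be stable. There are a compact open neighborhood $C$ of $\xi$ and an integer $k_0$ with the following property. For any $a\ge0$ and $R>0$ there is a set $D\subset M$, compact modulo $Z$, such that
\[
\bigl(W_{k+a}(B),\,g\tilde W_k(C)\bigr)=0
\]
whenever $k\ge k_0$, $g\in M\setminus D$ and $\|g\epsilon\|\le R$. The same holds with $W$ and $\tilde W$ interchanged.
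\end{lemma}
\begin{proof}
Let $\Gamma$ be a complement to $X_*(A\cap Z)$ in $X_*(A)$. By the Cartan decomposition there is a compact set $D_0\subset M$ such that, modulo $Z$, every $g$ has the form $g_1\lambda(\varpi)g_2$ with $g_1,g_2\in D_0$ and $\lambda\in\Gamma$. By \eqref{W} we have $g_1^{-1}W_{k+a}(B)\subseteq W_{k+a+c}(B)$ for a fixed $c$, so we may ignore $g_1$.

The set of pairs consisting of a point of $D_0$ and a ray in $\Gamma\otimes\mathbb R$ is compact. It therefore suffices to treat $g_2$ near a given $g_0\in D_0$, and $\lambda$ in a narrow cone around a given $\lambda_0\ne0$ in $\Gamma\otimes\mathbb R$.

One of $g_0\xi-f$ and $g_0\epsilon$ has a non-zero component of some weight $\alpha$ with $\langle\alpha,\lambda_0\rangle<0$. Otherwise the rational cone on which all their weights are non-negative would contain a non-zero point of $\Gamma$, contrary to stability. If $g_0\epsilon$ has such a component, then $\|\lambda(\varpi)g_2\epsilon\|\to\infty$ as $\lambda\to\infty$ in a narrow cone, uniformly for $g_2$ near $g_0$. In that case there is nothing more to prove.

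So suppose that $g_0\xi-f$ has such a component. For $\eta\in S$, let $\eta^+\in S$ be obtained by keeping only the components in $\s_i$ with $i\in I=\{i:\langle\alpha_i,\lambda_0\rangle<0\}$. The element $\lambda(\varpi)$ multiplies $|\eta_i|^{1/j_i}$ by $q^{b_i(\lambda)}$, where $b_i(\lambda)=-\langle\alpha_i,\lambda\rangle/j_i$. Choose $\lambda_1,\ldots,\lambda_n\in\Gamma$, spanning a cone with $\lambda_0$ in its interior, such that
\[
b_i(\lambda_l)\ge1,\qquad b_i(\lambda_l)\ge b_{i'}(\lambda_l)\qquad(i\in I,\ i'\notin I,\ 1\le l\le n).
\]
For small $\delta>0$, the open set
\[
\mathcal C=\{\eta\in S:\|\eta^+\|\ge\delta\|\eta\|>0\}
\]
contains $g_0\xi$. Each $\lambda_l(\varpi)$ maps it into itself and multiplies $\|\eta^+\|$ by at least $q$. It is the union of the sets $\rho^{-j}C_0$, $j\in\mathbb Z$, where $C_0=\{\eta\in\mathcal C:1<\|\eta^+\|\le q\}$ is compact, open and disjoint from $B$.

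Thus $\lambda_l(\varpi)C_0$ lies in finitely many $\rho^{-j}C_0$ with $j\ge1$. By \eqref{W} and Lemma~\ref{pairing}(2), there is a single threshold beyond which
\begin{equation}\label{flow}
\lambda_l(\varpi)\tilde W_k(C_0)\subseteq\sum_{j\ge1}\tilde W_{k+j}(C_0)\quad(1\le l\le n),
\qquad\bigl(W_k(B),\tilde W_k(C_0)\bigr)=0.
\end{equation}

Every $\lambda\in\Gamma$ in our cone is $\lambda'+\sum_ln_l\lambda_l$, with $n_l\in\mathbb Z_{\ge0}$ and $\lambda'$ in a finite subset of the cone. For $C$ small and $g_2$ near $g_0$, the sets $\lambda'(\varpi)g_2C$ lie in $\bigcup_{|j|\le c'}\rho^{-j}C_0$ for a fixed $c'$. Iterating \eqref{flow}, we get
\[
\lambda(\varpi)g_2\tilde W_k(C)\subseteq\sum_{j\ge n_1+\cdots+n_n-c'}\tilde W_{k+j}(C_0)
\]
for all $k$ beyond a threshold independent of $\lambda$. Since the $W_k(B)$ increase, the right-hand side is orthogonal to $W_{k+a}(B)$ once $\sum_ln_l\ge a+c'$. This leaves finitely many $\lambda$, independently of $k$.
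\end{proof}

\subsection{The zeta integral}
Let $x_1,\ldots,x_r$ be semistable points of $\{1\}\times\ZZ$ that lie on maximal orbits and in distinct $H$-orbits. Attach $\Omega_i$, $J_i$, $T_i$ to them as in \S\ref{tv}. The corresponding subspace $\tilde T_i$ of $\tilde\Pi$ is dual to $T_i$. Extend the pairing of Lemma~\ref{pairing} to $\Pi\times\tilde\Pi$ by
\[
(v\otimes w,\tilde v\otimes\tilde w)=(v,\tilde v)\langle w,\tilde w\rangle.
\]
For $y\in\Pi$ and $\tilde y\in\tilde T_i$, define
\begin{equation}\label{Psi}
\Psi(y,\tilde y)=\int_{Q/Z}\bigl(\Pi(g)y,\tilde y\bigr)X^{\v(\nu(g))}\,dg,
\end{equation}
where $dg$ is a right Haar measure.

\begin{lemma}\label{lower}
Suppose that the $\Omega_i$ are small enough and $k$ is large. Then $\Psi(\cdot,\tilde y)\in\HH$, and there are constants $\gamma_i>0$ such that
\[
\Psi(y,\tilde y)=\delta_{ij}\gamma_i\langle y,\tilde y\rangle\qquad(y\in T_j,\ \tilde y\in\tilde T_i).
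\]
\end{lemma}
\begin{proof}
Apply both forms of Lemma~\ref{escape} to the first coordinate of $x_i$, obtaining a neighborhood $C_i$. Fix a compact open product neighborhood $\Omega_i^0$ of $x_i$ whose first factor meets $f+\uu^\perp$ inside $\pr^{-1}(C_i)$. We take $\Omega_i\subseteq\Omega_i^0$.

Let $\tilde y\in\tilde{\mathcal V}_k(\Omega_i^0)$, so that its class lies in $\tilde W_k(C_i)\otimes\tilde\sigma$. The class of any $y$ lies in $W_{k+a}(B)\otimes\sigma$ for some $a$. The condition $\v(\nu(g))\le n$ bounds $\|g^{-1}\epsilon\|$. Lemma~\ref{escape}, applied to $g^{-1}$, shows that the integrand of \eqref{Psi} has compact support in this region. So $\Psi(y,\tilde y)\in\mathbb K$, and \eqref{equiv} follows by a change of variable.

Now let $y\in\mathcal V_k(\Omega_j^0)$. Then $a$ can be chosen independently of $k$. So the support in $\v(\nu(g))\le0$ lies in a compact set independent of $k$. The same holds in $\v(\nu(g))\ge0$, by the interchanged form of Lemma~\ref{escape}, applied to $g$ and $C_j$. Inserting Lemma~\ref{pairing}(1), we obtain
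\[
\Psi(y,\tilde y)=\gamma\int_D\langle\Pi_k(h)y,\tilde y\rangle\,\theta_k(h)^{-1}X^{\v(\nu(h))}\,dh.
\]
Here $\gamma>0$, $dh=du\,dg$ for $h=ug$, and $D$ is a compact open neighborhood of $1$ in $\bar H$. The set $D$ is independent of $k$ and of the $\Omega_i$.

We have $hx_j\ne x_i$ for $h\in\bar H$, unless $i=j$ and $h=1$. By compactness we may take the $\Omega_i$ so small that, for $h\in D$, the set $h\Omega_j$ meets $\Omega_i$ only if $i=j$ and $h\in\bar H_0$. In that case $h\in\bar J_i$. For $y\in T_j$ and $\tilde y\in\tilde T_i$, the integrand therefore vanishes unless $i=j$ and $h\in\bar J_i$, where it equals $\langle y,\tilde y\rangle$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $\mathcal M$ be the quotient of $\Pi\otimes\C[X^{\pm1}]$ by the submodule generated by the elements $\Pi(h)y-\psi_f(h)X^{-\v(\nu(h))}y$. Then $\HH$ is the dual of $\mathcal M\otimes\mathbb K$, and $\HH(s)$ is the dual of $\mathcal M/(X-q^{-s})\mathcal M$. By Lemma~\ref{lower}, the union of bases of the $T_i$ is linearly independent in $\mathcal M\otimes\C(X)$.

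In case (1), Lemma~\ref{dichotomy} lets us take $r$ arbitrarily large, and each $T_i$ is non-zero. So $\mathcal M$ has infinite rank. In case (2), take one $x_i$ in each semistable orbit. Lemmas~\ref{dichotomy}, \ref{count} and~\ref{upper} show that our independent set is a basis of $\mathcal M\otimes\C(X)$, of size $\sum_ic(\xi_i)$. By Lemma~\ref{lower}, the coordinate functionals for this basis are the $\gamma_i^{-1}\Psi(\cdot,\tilde y)$, with $\tilde y$ running through the dual bases. These therefore take values in $\C(X)$.

Finally, $\mathcal M$ is countably generated, since $\Pi$ has countable dimension. After inverting countably many linear polynomials, any maximal independent subset of $\mathcal M$ becomes a basis. Specializing $X=q^{-s}$ away from their roots proves the theorem.

\section{Examples}
We begin with a case of King's stability criterion \cite{Ki}. Suppose that $M=\GL_m$, and that $\s$ is a sum of adjoint, standard, dual standard and trivial representations. A point of $S$ then determines endomorphisms $\mathsf A_i$, vectors $\mathsf b_i$ and covectors $\mathsf c_i$ of $F^m$.

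\begin{lemma}\label{cyclic}
In each of the following cases, every semistable point of $S$ is stable and has stabilizer $Z$ in $Q$.
\begin{enumerate}
\item $Q=M$, $\nu=\det$ and $Z=1$. A point is semistable if and only if no non-zero subspace is stable under all $\mathsf A_i$ and killed by all $\mathsf c_i$.
\item $Z$ is the group of scalars, $Q$ is the stabilizer of $Fe_1$, and $\epsilon=e_1^m\in\operatorname{Sym}^m(F^m)\otimes\det^{-1}$. A point is semistable if and only if $e_1$ generates $F^m$ under the $\mathsf A_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cocharacter $\lambda$ is a grading $F^m=\bigoplus E_a$. The limit of $\lambda(z)\xi$ exists precisely when the $\mathsf A_i$ preserve each $E_{\ge a}$, the $\mathsf b_i$ lie in $E_{\ge0}$, and the $\mathsf c_i$ kill $E_{\ge1}$.

(1) If a subspace as described exists, take it as $E_1$ and a complement as $E_0$. Then $\lambda(z)\epsilon\to0$. If none exists, then $E_{\ge1}=0$, so $\lambda(z)\epsilon$ diverges unless $\lambda=1$. If $g$ fixes the point, the image of $g-1$ is stable under the $\mathsf A_i$ and killed by the $\mathsf c_i$, so $g=1$.

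(2) Here there are no $\mathsf b_i$ or $\mathsf c_i$. If $e_1$ lies in a proper invariant subspace, take that subspace as $E_1$ and a complement as $E_0$. Then $\lambda(z)\epsilon\to0$. Otherwise $e_1$ has a non-zero component of the lowest weight, so $\lambda(z)\epsilon$ diverges unless $\lambda$ is scalar. An element of $Q$ commuting with the $\mathsf A_i$ is then scalar.
\end{proof}

Case (2) covers the mirabolic integrals on $\GL_m^l$, on $\GL_m$ over an extension of $F$, and on $\GL_{2m}$ with the Shalika character.

Case (1) covers the integrals of \cite{BKL}, as follows. Let $G=\GL_n$, and let $\sigma=\tau$ be a representation of $\GL_m$. Take
\[
\phi(z)=\diag(I_{m+1},z^{-2},\ldots,z^{-2(n-m-1)}),\qquad f(Y)=\sum_{i=m+1}^{n-1}Y_{i,i+1}.
\]
Identify $\g^*$ with $\g$ by the trace form. We may take $S$ to consist of the $\xi$ with $\xi F^m\subseteq F^{m+1}$ and $\xi e_j=e_{j+1}$ for $m<j<n$. Let $\mathsf A$ be the upper left $m\times m$ block of $\xi$. Let $\mathsf b$ and $\mathsf c$ be the first $m$ entries of column $n$ and of row $m+1$. Then
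\[
\det(z-\xi)=P(z)\det(z-\mathsf A)-\mathsf c\operatorname{adj}(z-\mathsf A)\mathsf b,
\]
where $P$ is the characteristic polynomial of the lower right companion block.

On $\ZZ$ both $\xi$ and $\mathsf A$ are nilpotent. Comparing degrees gives $P=z^{n-m}$ and $\mathsf c\mathsf A^j\mathsf b=0$ for all $j$. At a semistable point $\mathsf c$ is cyclic for $\mathsf A$, so $\mathsf b=0$. The only possible semistable orbit is thus that of the regular nilpotent matrix $\sum_{i<n}E_{i+1,i}$. We recover generic uniqueness for generic $\pi$ and $\tau$, and find that the zeta integral of \cite{JPSS} is not identically zero on the line $T$.

\begin{proof}[Proof of Corollary~\ref{corner}]
Apply Theorem~\ref{main} and Lemma~\ref{cyclic}(1) with $U=1$. Put $r=n-m$ and write
\[
\xi=\begin{pmatrix}\mathsf A&\mathsf b\\\mathsf c&\mathsf D\end{pmatrix}.
\]
Then $\xi\in\ZZ$ means that $\xi$ and $\mathsf A$ are nilpotent, with Jordan types dominated by the partitions of $\pi$ and $\tau$. Such a point is semistable precisely when $\ker\xi\cap F^m=\ker\mathsf A\cap\ker\mathsf c$ is zero. In that case $\xi$ and $\mathsf A$ have at most $r$ Jordan blocks. This proves the first case.

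Assume now that both partitions have at most $r$ parts. Write $m=ar+b$ with $0\le b<r$, and $m=m_1+\cdots+m_r$ with $m_i\in\{a,a+1\}$. Let $\xi_0$ be a sum of Jordan blocks of sizes $m_i+1$, with the Jordan basis ordered so that its last $r$ vectors span the kernel. Its block $\mathsf A$ has type $(m_i)$. These two types are the smallest partitions of $n$ and $m$ with at most $r$ parts. So $\xi_0$ is a semistable point of $\ZZ$, and the multiplicity is non-zero.

If the multiplicity is finite, Lemma~\ref{dichotomy} shows that these types are the partitions of $\pi$ and $\tau$, and that
\[
2m^2=\bigl(n^2-(a+1)r^2-b^2\bigr)+\bigl(m^2-ar^2-b^2\bigr)=2m^2+2b(r-b).
\]
Hence $b=0$, and each partition consists of $r$ equal parts.

Conversely, suppose the partitions are of this form, and let $\xi\in\ZZ$ be semistable. Then $\mathsf A^a=0$ and $\xi^{a+1}=0$. Let $\mathsf y=(0\ I_r)$. By semistability and a dimension count, the rows of $\mathsf c\mathsf A^j$ for $0\le j<a$ form a basis of $(F^m)^*$. Likewise the rows of $\mathsf y\xi^j$ for $0\le j\le a$ form a basis of $(F^n)^*$. The first fact determines $(\mathsf A,\mathsf c)$ up to $\GL_m$. Block multiplication gives
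\[
0=\mathsf y\xi^{a+1}-(\mathsf c\mathsf A^a\ \ 0)=\mathsf D\mathsf y\xi^a+\sum_{j=1}^a\mathsf c\mathsf A^{j-1}\mathsf b\,\mathsf y\xi^{a-j}.
\]
So $\mathsf D=0$ and $\mathsf b=0$. There is thus exactly one semistable orbit, and its coefficient is $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{borel}]
Here $Z=1$, and we may take $A=L$. For $\xi\in S$, consider the cone in $X_*(A)\otimes\mathbb R$ on which all weights of $\xi-f$ are non-negative. Only finitely many cones arise. We exclude those $\nu$ that vanish on a non-zero face of one of them.

Suppose $\xi$ is semistable but not stable, as shown by a cocharacter $\lambda\ne1$. The parabolic subgroup attached to $\lambda$ shares a maximal split torus with $Q$. After conjugating $\lambda$ within that parabolic subgroup, and then both $\lambda$ and $\xi$ by an element of $Q$, we may assume that $\lambda\in X_*(A)$. By semistability, $\nu\le0$ on the cone of $\xi$, whereas $\langle\nu,\lambda\rangle\ge0$. So $\nu$ vanishes on a non-zero face, which we have excluded.

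Now let $\xi\in\ZZ$ be stable. Its stabilizer $Q_\xi$ has no cocharacter $\lambda\ne1$, since $\lambda$ or $\lambda^{-1}$ would contradict stability. Nor does it contain a unipotent element $u\ne1$. Indeed, $u$ would fix $\xi-f$ and $\epsilon$, so both would have non-negative weights for a Jacobson--Morozov cocharacter of $u$. As $Q$ is split solvable, $Q_\xi$ is finite.

The argument at the start of \S\ref{tv} now gives $\dim O(\xi)\ge2\dim H$. Since $\NN_\sigma=0$, this means that $\xi$ is regular nilpotent. Its stabilizer in the adjoint group $G$ is unipotent, so $Q_\xi=1$, and Theorem~\ref{main} applies.

The regular nilpotent elements form one $G$-orbit. Its coefficient is $1$ if $\pi$ is generic and $0$ otherwise \cite{Ro,MW,Va}. So the set of semistable points of $\ZZ$ is empty for non-generic $\pi$, and is the same for all generic $\pi$ and all $\sigma$.

It remains to see that the number $r$ of orbits in this set is finite. The regular nilpotent points of $f+\h^\perp$ with trivial stabilizer in the algebraic group $H$ form a smooth variety of dimension $\dim H$. It is therefore a finite union of geometric orbits. As the stabilizers are trivial, each contains at most one rational orbit.
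\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A.~Aizenbud and D.~Gourevitch, \emph{Finite multiplicities beyond spherical spaces}, arXiv:2109.00204.
\bibitem{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. \textbf{172} (2010).
\bibitem{AKY} H.~Atobe, S.~Kondo and S.~Yasuda, \emph{Local newforms for the general linear groups over a non-archimedean local field}, arXiv:2110.09070.
\bibitem{BKL} A.~R. Booker, M.~Krishnamurthy and M.~Lee, \emph{Test vectors for Rankin--Selberg $L$-functions}, J. Number Theory \textbf{209} (2020).
\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}, Hermann, 1972.
\bibitem{FG} S.~Friedberg and D.~Ginzburg, \emph{Dimensions of automorphic representations, $L$-functions and liftings}, arXiv:1904.07759.
\bibitem{GG} W.~L. Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).
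\bibitem{GP} B.~H. Gross and D.~Prasad, \emph{Test vectors for linear forms}, Math. Ann. \textbf{291} (1991).
\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982).
\bibitem{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, University Lecture Series 16, Amer. Math. Soc., 1999.
\bibitem{Ho} R.~Howe, \emph{The Fourier transform and germs of characters}, Math. Ann. \textbf{208} (1974).
\bibitem{HN} Y.~Hu and P.~D. Nelson, \emph{Subconvex bounds for $U_{n+1}\times U_n$ in horizontal aspects}, preprint, 2023.
\bibitem{JPSS} H.~Jacquet, I.~I. Piatetski-Shapiro and J.~A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983).
\bibitem{Ki} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994).
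\bibitem{LM1} E.~Lapid and Z.~Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, arXiv:1309.3190.
\bibitem{LM2} E.~Lapid and Z.~Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, arXiv:1806.10528.
\bibitem{MW} C.~M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987).
\bibitem{NV} P.~D. Nelson and A.~Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021).
\bibitem{Ro} F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math. 466, Springer, 1975.
\bibitem{Se} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968).
\bibitem{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.
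\bibitem{Va} S.~Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic $2$}, Math. Z. \textbf{277} (2014).
\bibitem{Wa} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compos. Math. \textbf{146} (2010).
\bibitem{Wan} C.~Wan, \emph{On a multiplicity formula for spherical varieties}, J. Eur. Math. Soc. \textbf{24} (2022).
\end{thebibliography}
\end{document}
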